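\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\hlin}{h_{\mathrm{lin}}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{A short proof of the mixed norm Strichartz-type estimates
for hypersurfaces in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
L. Palle found the sharp range of mixed norm Fourier restriction estimates
for finite type hypersurfaces in $\R^3$ which are given in adapted coordinates,
and for real analytic ones of linear height below two.
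We give a short proof of this theorem, including all endpoints.
In the non-adapted case, the Airy-type analysis and the complex interpolation
of the original proof are replaced by one splitting of the propagator at time $t$.
Within distance $|t|^{-1/2}$ of the curve where the Gaussian curvature vanishes
we apply the Tomas--Stein theorem for that curve,
and elsewhere we apply van der Corput's lemma.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $S\subset\R^3$ be the graph of a smooth real-valued function $\phi$ defined near
$0\in\R^2$, let $\mathrm{d}\sigma$ be its surface measure, and let
$0\le\rho\in C_c^\infty(S)$. We are concerned with the estimate
\begin{equation}\label{restriction}
\Big(\int_S|\widehat F|^2\rho\dd\sigma\Big)^{1/2}
\le C\,\|F\|_{L^{p_3}_{x_3}(L^{p_1}_{(x_1,x_2)})},
\qquad F\in\mathcal S(\R^3),
\end{equation}
which is dual to a Strichartz estimate for the equation $\partial_tu=i\phi(D)u$.

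For $p_1=p_3$ the subject goes back to Tomas and Stein \cite{To75},
Strichartz \cite{Str77} and Greenleaf \cite{Gr81}.
Ikromov and M\"uller \cite{IM11b,IM16} determined the sharp range in terms of Newton
polyhedra for a class of surfaces containing all analytic ones.
Palle \cite{Pa} then treated $p_1\ne p_3$ when $\phi$ is adapted, and when $\phi$ is
non-adapted of linear height below two; see \cite{Pa23} for applications.
Recently Li, Wang and Wang \cite{LWW} obtained non-endpoint estimates with $p_1=p_3$
for flat perturbations of certain non-adapted phases, by bilinear and decoupling methods.

Most of \cite{Pa} is devoted to a single critical exponent in the non-adapted case.
The proof there decomposes the measure dyadically in the height variable,
in three frequency variables, and in the distance to an Airy cone.
Many of the resulting series do not converge absolutely, and they are summed
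by complex interpolation together with lemmas on oscillatory sums.

In this article we show that these steps can be avoided.
After the usual rescaling, the phase is a small perturbation of a model whose Gaussian
curvature vanishes on a curve, and this curve is itself curved.
Fix a large time $t$. The part of $e^{it\phi(D)}$ concentrated within distance
$t^{-1/2}$ of the curve maps $L^{6/5}(\R^2)$ to $L^6(\R^2)$ with norm $O(t^{-1/2})$,
by the Tomas--Stein theorem in the plane.
The rest has a kernel of size $O(t^{-3/4})$ and is bounded on $L^2$,
so it obeys the same bound. This gives an $L^4_tL^6_x$ estimate,
and the critical estimate follows from Bernstein's inequality.
The splitting is carried out in Proposition \ref{key}, and it is the new step.

Several other ingredients are borrowed.
The passage from fixed time bounds to mixed norms is that of \cite{GV92,KT98}.
The combination of Littlewood--Paley theory with anisotropic rescaling, and stationary
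phase in the non-degenerate variable, come from \cite{IM11b,IM16} and are used in \cite{Pa} too.
Estimating a multiplier that lives near a curve by a restriction theorem is an idea of
Fefferman and Stein \cite{Fe70}. Localising according to the size of the Hessian is
also an old device; compare \cite{KPV91}, and \cite{FT} for dispersion relations
that degenerate along a curve.
Apart from textbook facts we quote two results, both of which are also inputs to \cite{Pa}:
a normal form (Theorem \ref{normalform}) and a Fourier decay estimate (Theorem \ref{decay}).
The latter plays no part in the proof of the critical estimate.
No lemma of \cite{Pa} is used.

The article is organised as follows.
The rest of this section fixes the terminology and states the theorem.
Section \ref{sec:nec} describes the range of exponents and proves the negative assertion.
Section \ref{sec:aux} collects standard tools.
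The adapted case is treated in Section \ref{sec:adapted},
and the case $\hlin(\phi)<2$ in Section \ref{sec:main}.
We write $A\lesssim B$ if $A\le CB$ with a constant independent of time,
of the rescaling parameters, and of the functions being estimated.

\subsection{Basic notions and standing assumptions}

As in \cite{Pa}, we assume that $\phi(0)=0$, $\nabla\phi(0)=0$,
and that the Taylor series $\sum c_\alpha\xi^\alpha$ of $\phi$ is not zero.
The \emph{Newton polyhedron} $\NN$ is the convex hull of the quadrants
$\alpha+[0,\infty)^2$ with $c_\alpha\ne0$.
For a compact face $\Gamma$ of $\NN$ we put
$\phi_\Gamma(\xi)=\sum_{\alpha\in\Gamma}c_\alpha\xi^\alpha$.
The \emph{Newton distance} $d\ge1$ is the least number with $(d,d)\in\NN$.
Its supremum over all smooth local coordinate systems is the \emph{height} $h$,
and its supremum over the linear ones is the \emph{linear height} $\hlin=\hlin(\phi)$.
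We call $\phi$ \emph{adapted} if $d=h$, and \emph{linearly adapted} if $d=\hlin$.
\emph{Varchenko's exponent} $\nu$ equals $1$ if $h\ge2$ and $(h,h)$ is a vertex of the
Newton polyhedron in some local coordinate system. Otherwise $\nu=0$.

Linear changes of $\xi$ do not affect \eqref{restriction}.
We use the following classification \cite[Proposition 2.11]{IM16},
whose analytic case is due to Siersma \cite{Si74}.

\begin{theorem}\label{normalform}
Let $\phi$ be linearly adapted but not adapted, with $\hlin<2$.
After a linear change of coordinates,
\begin{equation}\label{form}
\phi(\xi)=b(\xi)\big(\xi_2-\xi_1^m\omega(\xi_1)\big)^2+b_0(\xi_1),
\end{equation}
where $m\ge2$ is an integer, all functions are smooth, $\omega(0)\ne0$, and either
\begin{itemize}
\item[(A)] $b(0)\ne0$, in which case we put $\tau=0$, or
\item[(D)] $b(\xi)=\xi_1b_1(\xi)+\xi_2^2b_2(\xi_2)$ with $b_1(0)\ne0$,
in which case we put $\tau=1$.
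\end{itemize}
Either $b_0(\xi_1)=\xi_1^n\beta(\xi_1)$ with $\beta(0)\ne0$ and $n>2m+\tau$,
or $b_0$ is flat at $0$, and then we put $n=\infty$.
The coordinates $(\xi_1,\xi_2-\xi_1^m\omega(\xi_1))$ are adapted, and
\begin{equation}\label{heights}
d=\frac{2m+\tau}{m+1},\qquad \frac1h=\frac12+\frac{2-\tau}{2n}.
\end{equation}
\end{theorem}

If $\phi$ is real analytic, then a flat $b_0$ vanishes identically.
Indeed, $\delta^{-2m-\tau}\phi(\delta,\delta^my)$ is then analytic in $(\delta,y)$,
and for small $\delta$ it has a non-degenerate critical point in $y$ at $y=\omega(\delta)$.
By the implicit function theorem $\omega$ is analytic,
and hence so is $b_0(\delta)=\phi(\delta,\delta^m\omega(\delta))$.

\subsection{The main result}

Throughout, $q=p_1'$ and $r=p_3'$ denote the conjugate exponents.
The following is \cite[Theorem 1.3]{Pa}, with part (b) in the more general form
of \cite[Theorem 5.1]{Pa}.

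\begin{theorem}\label{main}
Assume that either
\begin{itemize}
\item[(a)] $\phi$ is adapted, or
\item[(b)] $\phi$ is linearly adapted but not adapted, $\hlin<2$, and the function $b_0$
in \eqref{form} is non-flat or identically zero (as it is when $\phi$ is real analytic).
\end{itemize}
Let $\PP$ be the set of all $(1/q,1/r)\in[0,1]^2$ such that
\begin{align}
\frac1q+\frac dr&\le\frac12, \label{cond1}\\
\frac{m+1}{n}\cdot\frac1q+\frac1r&\le\frac1{2h}
\qquad\text{(imposed only in case (b)).} \label{cond2}
\end{align}
If $\rho$ is supported in a sufficiently small neighbourhood of the origin,
then \eqref{restriction} holds for every $(1/q,1/r)\in\PP$, with one exception.
If $h=1$ or $\nu=1$, the point $(0,1/(2h))$ has to be removed,
and \eqref{restriction} fails there whenever $\rho(0)\ne0$.
\end{theorem}

We work with the dual formulation. For a real phase $\Phi$ and a bounded set $V$, let
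\[
E_\Phi f(x,t)=\int e^{i(x\cdot\xi+t\Phi(\xi))}f(\xi)\dd\xi,
\qquad
\CC_{q,r}(\Phi,V)=\|E_\Phi\|_{L^2(V)\to L^r_t(L^q_x)}.
\]
If $\CC_{q,r}(\phi,U)<\infty$, then \eqref{restriction} holds for all $\rho$ supported over $U$.
Conversely, \eqref{restriction} with $\rho(0)\ne0$ implies $\CC_{q,r}(\phi,U)<\infty$
for some neighbourhood $U$ of the origin.

\section{Necessary conditions}\label{sec:nec}

\subsection{The polygon of exponents}

In case (a), \eqref{cond1} is the necessary condition of \cite[Theorem 1.2]{Pa},
and $\PP$ is the triangle with vertices $(0,0)$, $(1/2,0)$ and $(0,1/(2h))$.

In case (b), the necessary conditions of \cite{Pa} are the inequalities
$(m+1)\kappa_1/q+1/r\le(\kappa_1+\kappa_2)/2$ for a family of weights $\kappa$.
Conditions \eqref{cond1} and \eqref{cond2} are those given by
\[
\kappa=\Big(\frac1{2m+\tau},\frac m{2m+\tau}\Big)
\qquad\text{and}\qquad
\kappa=\Big(\frac1n,\frac12-\frac\tau{2n}\Big),
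\]
the weights of the principal faces in the original and in the adapted coordinates.
Thus $\PP$ contains the whole range in Palle's theorem
(the two coincide, see \cite[Subsection 2.4]{Pa}).
By \eqref{heights}, $\PP$ is the quadrilateral whose vertices are the three points above
and the \emph{critical point}
\begin{equation}\label{critical}
\Big(\frac1{q_c},\frac14\Big),\qquad q_c=\frac{4(m+1)}{2-\tau}\ge6.
\end{equation}
At the critical point both \eqref{cond1} and \eqref{cond2} are equalities.

\subsection{The exceptional endpoint}

\begin{proposition}\label{failure}
If $h=1$ or $\nu=1$, then $\CC_{\infty,2h}(\phi,U)=\infty$
for every small neighbourhood $U$ of the origin.
\end{proposition}

\begin{proof}
Suppose that the constant is finite.

\emph{The case $\nu=1$.}
Let $W=\{\xi\in U:|\phi(\xi)|\le\varepsilon\}$.
Since $|E_\phi 1_W(0,t)|\ge|W|/2$ for $|t|\le1/\varepsilon$,
we get $|W|\varepsilon^{-1/(2h)}\lesssim|W|^{1/2}$, that is, $|W|\lesssim\varepsilon^{1/h}$.
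Choose coordinates $y$ in which $(h,h)$ is a vertex of the Newton polyhedron.
There are $0<\mu_1<\mu_2$ such that $\alpha_1+\mu\alpha_2\ge h(1+\mu)$
on that polyhedron for all $\mu\in[\mu_1,\mu_2]$.
By Taylor's formula, $|\phi|\lesssim(y_1y_2)^h$ when $y_1>0$ is small and
$y_1^{\mu_2}\le y_2\le y_1^{\mu_1}$.
For small $\lambda>0$ this region contains the set
\[
\lambda^{1/(1+\mu_1)}\le y_1\le(\lambda/2)^{1/(1+\mu_2)},
\qquad \lambda/2\le y_1y_2\le\lambda,
\]
whose measure is $\gtrsim\lambda\log(1/\lambda)$.
Hence $|W|\gtrsim\varepsilon^{1/h}\log(1/\varepsilon)$ for small $\varepsilon$,
a contradiction.

\emph{The case $h=1$.}
We use the Brownian motion argument of Montgomery-Smith \cite{Mo98}.
For every continuous path $X_t$ in $\R^2$ we have
$\|E_\phi f(X_t,t)\|_{L^2_t}\le C\|f\|_{L^2(U)}$.
Testing against $e^{-\varepsilon t}1_{t>0}$ gives
\[
\int_U\Big|\int_0^\infty e^{i(X_t\cdot\xi+t\phi(\xi))-\varepsilon t}\dd t\Big|^2\dd\xi
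\le\frac{C^2}{2\varepsilon}.
\]
Let $X$ be Brownian motion, normalised by
$\mathbb E\,e^{i(X_t-X_s)\cdot\xi}=e^{-|t-s||\xi|^2}$.
The expectation of the integrand is
\[
\frac1\varepsilon\cdot\frac{\varepsilon+|\xi|^2}{(\varepsilon+|\xi|^2)^2+\phi(\xi)^2}
\gtrsim\frac1{\varepsilon(\varepsilon+|\xi|^2)},
\]
because $|\phi(\xi)|\lesssim|\xi|^2$.
Letting $\varepsilon\to0$ we obtain $\int_U|\xi|^{-2}\dd\xi<\infty$, which is false.
\end{proof}

\section{Auxiliary results}\label{sec:aux}

\subsection{Oscillatory integrals}

Van der Corput's lemma \cite[Chapter VIII, \S1]{St93} states that if $f$ is real,
$l\ge2$, and $|f^{(l)}|\ge\lambda$ on an interval $J$, then
\begin{equation}\label{vdC}
\Big|\int_Je^{if(s)}g(s)\dd s\Big|
\le C_l\,\lambda^{-1/l}\big(\|g\|_{L^\infty(J)}+\|g'\|_{L^1(J)}\big).
\end{equation}
Given a phase $\Phi$ and a bounded, compactly supported amplitude $a\ge0$, we write
\[
K_t(x)=\int e^{i(x\cdot\xi+t\Phi(\xi))}a(\xi)\dd\xi,
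\qquad T_tF=K_t*F.
\]
The operators $T_t$ are uniformly bounded from $L^{q'}$ to $L^q$ for $2\le q\le\infty$,
and $T_{-t}=T_t^*$. So decay estimates for $K_t$ or $T_t$ need only be checked for
large positive $t$. The next result is contained in \cite[Theorem 1.1]{IM11b}.

\begin{theorem}\label{decay}
If $\nu=0$, $\Phi=\phi$, and $a$ is smooth and supported in a sufficiently small
neighbourhood of the origin, then $\|K_t\|_\infty\lesssim|t|^{-1/h}$.
\end{theorem}

\subsection{Mixed norms}

\begin{lemma}\label{TT}
Let $\xi$ range over $\R$ or $\R^2$, let $a\ge1$ on $V$,
and let $2\le q\le\infty$, $2<r<\infty$.
Then $\CC_{q,r}(\Phi,V)\lesssim1$ under either of the following hypotheses:
\begin{itemize}
\item[(i)] $\|T_t\|_{L^{q'}\to L^q}\lesssim|t|^{-2/r}$;
\item[(ii)] $\|K_t\|_\infty\lesssim|t|^{-1/\theta}$, where $1/q+\theta/r=1/2$.
\end{itemize}
The bound depends only on the exponents, $\|a\|_\infty$, and the constant in the hypothesis.
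\end{lemma}

\begin{proof}
The operator $f\mapsto E_\Phi(\sqrt a\,f)$, composed with its adjoint, is
$G\mapsto\int T_{t-s}G(\cdot,s)\dd s$.
Under (i) this maps $L^{r'}_t(L^{q'}_x)$ to $L^r_t(L^q_x)$
by the Hardy--Littlewood--Sobolev inequality.
Hypothesis (ii) implies (i) by Plancherel's theorem and the Riesz--Thorin theorem.
\end{proof}

Let $|\gamma''|\ge c>0$ on a bounded interval $J$.
By \eqref{vdC}, hypothesis (ii) holds with $\Phi=\gamma$, $a=1_J$, $\theta=2$ and $q=r=6$.
The dual estimate is the planar Tomas--Stein theorem,
\begin{equation}\label{TS}
\int_J|\widehat F(s,\gamma(s)+w)|^2\dd s\le C_c\,\|F\|_{L^{6/5}(\R^2)}^2,
\qquad w\in\R.
\end{equation}

For integers $j,k$ let
$R_{jk}=\{2^{-j-1}<|\xi_1|\le2^{-j},\ 2^{-k-1}<|\xi_2|\le2^{-k}\}$.

\begin{lemma}\label{elementary}
Let $V\subset\R^2$ be bounded.
\begin{itemize}
\item[(i)] The set of $(1/q,1/r)$ with $\CC_{q,r}(\Phi,V)<\infty$ is convex and contains
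$(0,0)$ and $(1/2,0)$. If $\tilde q\ge q$, then
$\CC_{\tilde q,r}(\Phi,V)\le C_V\,\CC_{q,r}(\Phi,V)$.
\item[(ii)] If $\Delta$ is an invertible linear map and $M\ne0$, then
\[
\CC_{q,r}(\Phi,\Delta V)
=|\det\Delta|^{1/2-1/q}\,|M|^{-1/r}\,\CC_{q,r}(M^{-1}\Phi\circ\Delta,V).
\]
\item[(iii)] Suppose that, up to null sets, $V$ is the disjoint union of sets $V_l$,
each of which is a union of sets $R_{jk}$. If $2\le q<\infty$ and $r\ge2$, then
$\CC_{q,r}(\Phi,V)\le C_q\sup_l\CC_{q,r}(\Phi,V_l)$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) follows from the inequalities of H\"older, Cauchy--Schwarz and Bernstein,
and from Plancherel's theorem. Part (ii) is a change of variables.

For (iii) put $u_l=E_\Phi(f1_{V_l})$.
By the Littlewood--Paley theorem for dyadic rectangles \cite[Chapter IV, \S5]{St70},
at each fixed time $\|\sum u_l\|_{L^q_x}\lesssim\|\sum\pm u_l\|_{L^q_x}$
for every choice of signs.
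Averaging over the signs, and then using Minkowski's inequality, we get
\[
\Big\|\sum u_l\Big\|_{L^r_t(L^q_x)}
\lesssim\Big\|\Big(\sum|u_l|^2\Big)^{1/2}\Big\|_{L^r_t(L^q_x)}
\le\Big(\sum\|u_l\|_{L^r_t(L^q_x)}^2\Big)^{1/2}.
\]
It remains to note that $\sum\|f1_{V_l}\|_2^2=\|f\|_2^2$.
\end{proof}

\section{The adapted case}\label{sec:adapted}

When $\nu=1$ the Fourier decay contains a logarithm.
We remove it by a decomposition in both variables, in the spirit of \cite[Section 4]{IM11b}.
The first lemma is a known consequence of adaptedness
(see \cite{Va76,IM11a}), and we include its proof.

\begin{lemma}\label{order}
Let $\phi$ be adapted and let $\Gamma$ be a compact edge of $\NN$.
Then $\phi_\Gamma$ vanishes to order at most $d$ at every point off the coordinate axes.
\end{lemma}

\begin{proof}
Let $(A,B)$ and $(A',B')$ be the endpoints of $\Gamma$, with
$(A'-A,B-B')=k(w_2,w_1)$ for positive integers $k,w_1,w_2$, the last two coprime.
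By symmetry we may assume $w_1\le w_2$.
We have $\phi_\Gamma(\xi)=\xi_1^A\xi_2^B\,g(\xi_1^{w_2}\xi_2^{-w_1})$
with a polynomial $g$ of degree $k$.
A zero of order $l$ off the axes therefore comes from a real root $c\ne0$ of $g$
of multiplicity $l\le k$.

Suppose that $l>d$. Then $A'\ge lw_2>d$ and $B\ge lw_1>d$.
No boundary point of $\NN$ has both coordinates larger than $d$, so $A,B'\le d$.
Hence $\Gamma$ crosses the diagonal, necessarily at $(d,d)$, and
\[
(w_1+w_2)d=w_1A+w_2B\ge lw_1w_2>dw_1w_2.
\]
This forces $w_1=1$, so that $(\xi_1^{w_2}-c\xi_2)^l$ divides $\phi_\Gamma$.
The change to the coordinates $(\xi_1,\xi_1^{w_2}-c\xi_2)$ is homogeneous
for the weights $(1,w_2)$.
Thus the line through $\Gamma$ also supports the new Newton polyhedron,
and meets it only at points whose second coordinate is at least $l$.
The new polyhedron does not contain $(d,d)$, which contradicts $d=h$.
\end{proof}

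\begin{proposition}\label{adapted}
If $\phi$ is adapted and $d\ge2$, there is a neighbourhood $U$ of the origin such that
$\CC_{q,r}(\phi,U)<\infty$ whenever $1/q+d/r=1/2$ and $2<q<\infty$.
\end{proposition}

\begin{proof}
\emph{Decomposition.}
Fix an integer $N\ge2$ so large that on $\NN$ the function $\alpha_1+N\alpha_2$
is minimal only at the lowest vertex, and $N\alpha_1+\alpha_2$ only at the leftmost vertex.
Up to a null set, the square $U=[-2^{-j_0},2^{-j_0}]^2$, where $j_0\ge1$,
is partitioned into cells of three kinds, with $j,k\ge j_0$:
\[
U_{jk}=R_{jk}\quad(j/N<k<Nj),\qquad
U_{j,Nj}=\bigcup_{k\ge Nj}R_{jk},\qquad
U_{Nk,k}=\bigcup_{j\ge Nk}R_{jk}.
\]
For a cell with label $(j,k)$ put
\[
\Delta_{jk}y=(2^{-j}y_1,2^{-k}y_2),\qquad
M_{jk}=\max_{\alpha\in\NN}2^{-j\alpha_1-k\alpha_2},\qquad
\phi_{jk}=M_{jk}^{-1}\phi\circ\Delta_{jk}.
\]
Since $(d,d)\in\NN$, we have $M_{jk}\ge2^{-(j+k)d}$.
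According to the kind of cell, $\Delta_{jk}^{-1}U_{jk}$ lies in a fixed compact subset
of $\{y_1y_2\ne0\}$, $\{y_1\ne0\}$ or $\{y_2\ne0\}$.
For each kind fix a smooth $a\ge0$ which equals $1$ on the compact set
and has compact support in the corresponding open set.

We claim that, if $j_0$ is large, then uniformly in the cell and in $(x,t)$,
\begin{equation}\label{celldecay}
\Big|\int e^{i(x\cdot y+t\phi_{jk}(y))}a(y)\dd y\Big|\lesssim|t|^{-1/d}.
\end{equation}
Granting this, Lemmas \ref{TT} and \ref{elementary}(ii) give
$\CC_{q,r}(\phi,U_{jk})\lesssim2^{-(j+k)(1/2-1/q-d/r)}=1$,
and Lemma \ref{elementary}(iii) finishes the proof.
To prove the claim, it suffices to show that every sequence of cells of one kind with
$j,k\to\infty$ has a subsequence along which \eqref{celldecay} holds uniformly.

\emph{Passing to a limit.}
Expand $\phi$ by Taylor's formula with a remainder of order $L$,
where $L$ exceeds $(N+1)d$ and $|\alpha|$ for every vertex $\alpha$ of $\NN$.
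As $M_{jk}^{-1}\le2^{(N+1)d\min(j,k)}$, the contribution of the remainder to $\phi_{jk}$
tends to zero in $C^\infty$ on bounded sets.
The other terms have the bounded coefficients $c_\alpha2^{-j\alpha_1-k\alpha_2}/M_{jk}$,
and for some vertex $\alpha$ this coefficient equals $c_\alpha$.
Along a subsequence, therefore, $k/j\to\mu\in[1/N,N]$
and $\phi_{jk}$ converges to a polynomial $P\ne0$.

Only exponents on the compact face $\Gamma$ where $\alpha_1+\mu\alpha_2$ is minimal
survive in $P$. If two of them survive, the ratio of their coefficients shows that
$2^{\mu j-k}$ tends to some $\lambda\in(0,\infty)$, and then
$P(y)=c\,\phi_\Gamma(y_1,\lambda y_2)$ with $c\ne0$.
Otherwise $P$ is a monomial.
For cells of the second kind, $\mu=N$ and $P=c\,y_1^Ay_2^B$,
where $(A,B)$ is the lowest vertex, so that $B\le d$. The third kind is symmetric.
With Lemma \ref{order}, we conclude in all cases that $P$ vanishes to order at most $d$
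at each point $v\in\supp a$.

\emph{Van der Corput's lemma.}
All monomials of $P$ have degree at least two.
So $P$ and its non-zero first derivatives are homogeneous of positive degree
for the weights $(1,\mu)$.
If the Hessian matrix of $P$ vanishes at $v$, Euler's identity gives $\nabla P(v)=0$,
and then $P(v)=0$ (this observation is taken from \cite{IKM10}).
Since $d\ge2$, it follows that for each $v\in\supp a$ some directional derivative of $P$
of an order $l\in[2,d]$ is non-zero at $v$.
Far enough along the subsequence, the same derivative of $\phi_{jk}$ is bounded away
from zero on a fixed disc around $v$.
Applying \eqref{vdC} on lines in that direction, and using a finite partition of unity,
we obtain \eqref{celldecay}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a)]
Here $d=h$. If $h>1$ and $\nu=0$, then Theorem \ref{decay} and Lemma \ref{TT} give
the vertex $(0,1/(2h))$, and Lemma \ref{elementary}(i) gives the whole triangle $\PP$.
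If $h=1$, Theorem \ref{decay} and Lemma \ref{TT} give the open segment
from $(1/2,0)$ to $(0,1/(2h))$. If $\nu=1$, Proposition \ref{adapted} gives this segment.
In both cases Lemma \ref{elementary}(i) yields every point of $\PP$ except $(0,1/(2h))$,
where the estimate fails by Proposition \ref{failure}.
\end{proof}

\section{The case \texorpdfstring{$\hlin(\phi)<2$}{hlin < 2}}\label{sec:main}

\subsection{Stationary phase in one variable}

In this subsection and the next, $\Phi(s,y;\delta)$ is a smooth real-valued function
near $(s_0,y_0;0)$, with $\Phi_{yy}(s_0,y_0;0)\ne0$.
The frequency variable is $\xi=(s,y)$, and $\delta$ is a parameter which we often suppress.
Put $z_0=\Phi_y(s_0,y_0;0)$.
Near $(s_0,z_0;0)$ the equation $\Phi_y(s,y)=z$ has a smooth solution $y=Y(s,z)$
close to $y_0$. Define
\[
\Theta(s,z)=\Phi(s,Y(s,z))-zY(s,z).
\]
Then $\Theta_z=-Y$, and the Hessian determinant of $\Phi$ at $(s,Y(s,z))$
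equals $\Phi_{yy}\Theta_{ss}$.

We choose successively small compact intervals $I$, $Z$, $J$ centred at $y_0$, $z_0$, $s_0$,
a smooth cutoff $a\ge0$ supported in $J\times I$ and equal to $1$ on a neighbourhood $V$
of $(s_0,y_0)$, and $\delta_0>0$.
We do this so that, for $0\le\delta\le\delta_0$, we have $\Phi_{yy}\ne0$ on $J\times I$,
the function $Y$ maps $J\times Z$ into the interior of $I$,
and $\Phi_y$ maps $\supp a$ into the interior of $Z$.
All bounds below are uniform in such $\delta$. For $t\ge1$,
\begin{equation}\label{kernel}
K_t(x)=\int e^{ix_1s}\,G_t(s,-x_2/t)\dd s,
\qquad
G_t(s,z)=\int e^{it(\Phi(s,y)-zy)}a(s,y)\dd y.
\end{equation}
If $z\notin Z$, one integration by parts gives $|G_t(s,z)|\lesssim t^{-1}$.
If $z\in Z$, then
\begin{equation}\label{stationary}
G_t(s,z)=t^{-1/2}e^{it\Theta(s,z)}A_t(s,z),
\qquad|\partial_{s,z}^\alpha A_t|\le C_\alpha.
\end{equation}
Indeed, a substitution $y\mapsto u$ depending smoothly on $(s,z;\delta)$ turns the phase
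into $t(\Theta\pm u^2)$, after which one differentiates the amplitude under the integral
sign and applies \eqref{vdC}.

Inserting \eqref{stationary} into \eqref{kernel} and using \eqref{vdC} once more,
we see that for sufficiently small $J$, $Z$ and $\delta_0$,
\begin{equation}\label{finitetype}
\partial_s^l\Theta(s_0,z_0;0)\ne0\ \text{ for some } l\ge2
\quad\Longrightarrow\quad
\|K_t\|_\infty\lesssim|t|^{-1/2-1/l}.
\end{equation}

\subsection{The estimate near the curve of vanishing curvature}

\begin{proposition}\label{key}
Suppose that there is a smooth function $\zeta(s;\delta)$ with $\zeta(s_0;0)=z_0$
such that, for $(s,z)$ near $(s_0,z_0)$ and small $\delta\ge0$,
\begin{itemize}
\item[(i)] $|\Theta_{ss}(s,z)|\gtrsim|z-\zeta(s)|$;
\item[(ii)] $s\mapsto\zeta(s)$ is monotone (possibly constant);
\item[(iii)] the function $\gamma(s)=Y(s,\zeta(s))$ satisfies $|\gamma''(s)|\gtrsim1$.
\end{itemize}
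Then $\|T_t\|_{L^{6/5}\to L^6}\lesssim|t|^{-1/2}$,
and consequently $\CC_{6,4}(\Phi,V)\lesssim1$, uniformly for small $\delta\ge0$.
\end{proposition}

\begin{proof}
We arrange the choices above so that (i)--(iii) hold on $J\times Z$
and $\zeta(J)$ lies in the middle half of $Z$.
We may assume that $t$ is so large that $|z-\zeta(s)|\le2t^{-1/2}$ implies $z\in Z$.
Take $\chi\in C_c^\infty((-2,2))$ with $\chi=1$ on $[-1,1]$,
and write $K_t=K^0_t+K^1_t$, where
\[
K_t^0(x)=\int e^{ix_1s}\,G_t(s,z)\,\chi\big(\sqrt t\,(z-\zeta(s))\big)\dd s,
\qquad z=-x_2/t.
\]

\emph{The part $K_t^0$.}
By Fourier inversion in $x_2$,
$K^0_t(x)=\iint e^{i(x_1s+x_2y)}\mathfrak m(s,y)\dd s\dd y$ with
\[
\mathfrak m(s,y)=\frac t{2\pi}\int e^{itzy}\,G_t(s,z)\,
\chi\big(\sqrt t\,(z-\zeta(s))\big)\dd z.
\]
Substituting $z=\zeta(s)+t^{-1/2}u$ and using \eqref{stationary}, we find
\[
\mathfrak m(s,y)=\frac1{2\pi}\int e^{it(\Theta(s,z)+zy)}A_t(s,z)\chi(u)\dd u.
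\]
Since $\Theta_z(s,\zeta(s))=-\gamma(s)$, the phase equals
\[
t\big(\Theta(s,\zeta(s))+\zeta(s)y\big)+\sqrt t\,\big(y-\gamma(s)\big)u+H(u),
\]
where $H$ is real, $H(0)=H'(0)=0$, and $H''=\Theta_{zz}(s,z)=O(1)$.
Thus $e^{iH}A_t\chi$ is bounded in $C^2$ as a function of $u$,
and two integrations by parts give
\begin{equation}\label{multiplier}
|\mathfrak m(s,y)|\lesssim\frac{1_J(s)}{1+t\,|y-\gamma(s)|^2}.
\end{equation}
By Plancherel's theorem, the Cauchy--Schwarz inequality and \eqref{TS},
which applies by (iii),
\begin{align*}
|\langle K_t^0*F_1,F_2\rangle|
&\lesssim\int_\R\frac1{1+tw^2}\int_J
\big|\widehat{F_1}\widehat{F_2}\big|(s,\gamma(s)+w)\dd s\dd w\\
&\lesssim t^{-1/2}\,\|F_1\|_{6/5}\|F_2\|_{6/5}.
\end{align*}

\emph{The part $K_t^1$.}
Its multiplier $e^{it\Phi}a-\mathfrak m$ is bounded by \eqref{multiplier},
so convolution with $K^1_t$ is uniformly bounded on $L^2$.
If $z=-x_2/t\notin Z$, then $|K_t^1(x)|\lesssim t^{-1}$. If $z\in Z$, then
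\[
K_t^1(x)=t^{-1/2}\int_J e^{i(x_1s+t\Theta(s,z))}A_t(s,z)
\Big(1-\chi\big(\sqrt t\,(z-\zeta(s))\big)\Big)\dd s.
\]
The integrand vanishes unless $|z-\zeta(s)|\ge t^{-1/2}$.
By (ii) this condition defines at most two intervals,
and by (i) the second derivative of the phase is $\gtrsim t^{1/2}$ in modulus on them.
Again by (ii), the total variation of $s\mapsto\chi(\sqrt t\,(z-\zeta(s)))$
is at most $\|\chi'\|_1$.
Hence \eqref{vdC} gives $\|K_t^1\|_\infty\lesssim t^{-1/2}t^{-1/4}$.
By the Riesz--Thorin theorem, convolution with $K_t^1$ maps $L^{6/5}$ to $L^6$
with norm $\lesssim(t^{-3/4})^{2/3}=t^{-1/2}$.

This proves the bound for $T_t$. The last assertion follows from Lemma \ref{TT}.
\end{proof}

\subsection{Rescaling and the critical exponent}

\begin{proposition}\label{criticalestimate}
In case (b) of Theorem \ref{main} we have $\CC_{q_c,4}(\phi,U)<\infty$
for some neighbourhood $U$ of the origin.
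\end{proposition}

\begin{proof}
Multiplying $\xi_2$ and $\phi$ by non-zero constants, we may assume that $\omega(0)=1$,
and that $b(0)=1$ in case (A) and $b_1(0)=1$ in case (D). Put
\begin{equation}\label{family}
\Phi(s,y;\delta)=\delta^{-2m-\tau}\phi(\delta s,\delta^my)
=\tilde b(s,y;\delta)\big(y-s^m\omega(\delta s)\big)^2+\varepsilon\,g(s;\delta).
\end{equation}
Here $\tilde b=\delta^{-\tau}b(\delta s,\delta^my)$,
$\varepsilon=\delta^{n-2m-\tau}$ and $g=s^n\beta(\delta s)$.
If $b_0\equiv0$, we set $\varepsilon=g=0$ instead.
By Theorem \ref{normalform}, all these functions extend smoothly to $\delta=0$, and
\[
P(s,y):=\Phi(s,y;0)=s^\tau(y-s^m)^2.
\]

Let $\Omega_k=\{|\xi_1|\le2^{-k},\ |\xi_2|\le2^{-mk}\}$
and $U_k=\Omega_k\setminus\Omega_{k+1}$.
Up to a null set, each $U_k$ is a union of the dyadic sets of Lemma \ref{elementary}(iii).
Since $1/q_c+d/4=1/2$, Lemma \ref{elementary}(ii) gives
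\[
\CC_{q_c,4}(\phi,U_k)=\CC_{q_c,4}\big(\Phi(\cdot\,;2^{-k}),U_0\big).
\]
By Lemma \ref{elementary}(iii) it is enough to bound this uniformly for large $k$.
The closure of $U_0$ is compact and does not contain the origin.
So it suffices to find, for each $(s_0,y_0)\ne(0,0)$, a neighbourhood $V$ such that
\begin{equation}\label{local}
\CC_{q_c,4}\big(\Phi(\cdot\,;\delta),V\big)\lesssim1
\qquad\text{for all small }\delta\ge0.
\end{equation}
As $1/d\le1/2+1/(2m)$, Lemma \ref{TT} shows that \eqref{local} holds as soon as
\begin{equation}\label{enough}
\|K_t\|_\infty\lesssim|t|^{-1/2-1/(2m)}.
\end{equation}

\medskip\noindent
\textbf{Case 1. $\tau=1$ and $s_0=0$.}
Here $P_{yy}=0$ and $P_{sy}=2y_0\ne0$, so the Hessian determinant is non-zero.
After a rotation, \eqref{finitetype} applies with $l=2$ and gives \eqref{enough}.

\medskip
In the remaining cases $P_{yy}(s_0,y_0)=2s_0^\tau\ne0$, and we compute
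\begin{equation}\label{model}
Y(s,z;0)=s^m+\frac z{2s^\tau},\qquad
\Theta(s,z;0)=-zs^m-\frac{z^2}{4s^\tau},\qquad
z_0=2s_0^\tau(y_0-s_0^m).
\end{equation}

\medskip\noindent
\textbf{Case 2. $z_0\ne0$.}
By \eqref{model}, $\partial_s^{m+\tau}\Theta(s_0,z_0;0)\ne0$.
Since $2\le m+\tau\le2m$, estimate \eqref{finitetype} again gives \eqref{enough}.

\medskip\noindent
\textbf{Case 3. $z_0=0$.}
Now $y_0=s_0^m$, and hence $s_0\ne0$.
We verify the hypotheses of Proposition \ref{key}.
By \eqref{family}, $Y(s,0;\delta)=s^m\omega(\delta s)$,
and so $\Theta(s,0;\delta)=\varepsilon g(s;\delta)$. Therefore
\[
\Theta_{ss}(s,z;\delta)=\varepsilon\,g_{ss}(s;\delta)-z\,W(s,z;\delta)
\]
with a smooth function $W$, and \eqref{model} gives $W(s,0;0)=m(m-1)s^{m-2}$.
Thus $\Theta_{ss}=0$ and $\Theta_{ssz}\ne0$ at $(s_0,0;0)$.
By the implicit function theorem, $\Theta_{ss}$ vanishes near this point exactly on a
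smooth graph $z=\zeta(s;\delta)$, with $\zeta(s;0)=0$.
The mean value theorem gives (i).
Since $\gamma(s;0)=s^m$ and $s_0\ne0$, (iii) holds as well.

If $b_0\equiv0$, then $\zeta\equiv0$ and (ii) is trivial.
Otherwise put $\Lambda=g_{ss}/W$.
Then $\zeta=\varepsilon\Lambda(s,\zeta;\delta)$, and differentiation gives
\[
(1-\varepsilon\Lambda_z)\,\zeta_s=\varepsilon\Lambda_s.
\]
We have $\Lambda(s,0;0)=c\,s^{n-m}$ with $c\ne0$ and $n>m$,
so $\Lambda_s(s_0,0;0)\ne0$.
As $\varepsilon\to0$ when $\delta\to0$, the derivative $\zeta_s$ does not change sign
on a fixed interval around $s_0$ for any small $\delta$. This is (ii).

Proposition \ref{key} now yields $\CC_{6,4}(\Phi,V)\lesssim1$.
Since $q_c\ge6$, \eqref{local} follows from Lemma \ref{elementary}(i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b)]
By Lemma \ref{elementary}(i) and Proposition \ref{criticalestimate},
only the vertex $(0,1/(2h))$ of $\PP$ remains.
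If $n<\infty$, then $1<h<2$ by \eqref{heights}, so $\nu=0$,
and this vertex follows from Theorem \ref{decay} and Lemma \ref{TT}.
If $n=\infty$, then $h=2$, and the vertex $(0,1/4)$ follows from the critical point
$(1/q_c,1/4)$ by Lemma \ref{elementary}(i).
Hence the estimate holds on all of $\PP$.
In view of Proposition \ref{failure}, the exceptional situation does not occur in case (b).
\end{proof}

We close with two comments.
The point $q=r=2d+2$ lies on the segment from $(1/2,0)$ to the critical point.
So Proposition \ref{criticalestimate} also reproves the endpoint restriction theorem of
\cite{IM16} for non-adapted phases with $\hlin<2$.
The hypothesis on $b_0$ was used only to make $\zeta$ monotone;
as in \cite{Pa}, we do not treat a flat $b_0$ that is not identically zero.

\end{document}
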